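\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\rrr}{\mathcal{R}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Sz}{\mathrm{Sz}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Products and trees on van der Waerden sets: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of K. Tyros: if the integers $n_q$ are large enough and $D_\ell\subseteq\prod_{q<\ell}[n_q]$ has density at least $\delta$ for all $\ell$ in a van der Waerden set, then there are sets $I_q\subseteq[n_q]$, from prescribed uniformly density regular families, such that $\prod_{q<\ell}I_q\subseteq D_\ell$ for all $\ell$ in a van der Waerden set. The proof chooses one set $I_q$ at a time. It also shows that the lower bound on $n_q$ need not depend on $n_0,\dots,n_{q-1}$.

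By a separate short argument we reprove Tyros's infinitary Furstenberg--Weiss theorem. Both proofs rely only on Szemer\'edi's Theorem.
\end{abstract}
\maketitle

\section{Introduction}

We write $\nn=\{0,1,2,\dots\}$, $\nn_+=\nn\setminus\{0\}$ and $[n]=\{1,\dots,n\}$. The \emph{density} of a subset $A$ of a nonempty finite set $X$ is $|A|/|X|$. Our starting point is the theorem of E. Szemer\'edi \cite{Sz}.

\begin{thm}\label{Szemeredi}
Let $k\in\nn_+$ and $0<\ee\leq1$. There is a least positive integer $\Sz(k,\ee)$ such that, whenever $n\geq\Sz(k,\ee)$, each subset of $[n]$ of density at least $\ee$ contains an arithmetic progression of length $k$.
\end{thm}

A subset of $\nn$ is \emph{van der Waerden} if it contains arithmetic progressions of every finite length. In \cite{Ty}, K. Tyros proved two infinitary density theorems in which the structure that is found lives on a van der Waerden set of levels. The purpose of this paper is to simplify their proofs.

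The main one concerns products of finite sets. S. Todorcevic and Tyros \cite{TT} had shown that dense subsets of sufficiently large products contain a common subproduct, with factors of prescribed sizes, at infinitely many levels. This is the density form of a coloring theorem discussed in \cite[Chapter 3]{To}, and its proof is an induction over the countable ordinals. Tyros obtained a van der Waerden set of levels, with factors taken from families of the following kind.

\begin{defn}
Let $\ff$ be a family of nonempty finite subsets of $\nn_+$. We call $\ff$ \emph{uniformly density regular} if to each $0<\ee\leq1$ there corresponds a positive integer $B$ such that every subset of density at least $\ee$ of an interval of $\nn_+$ of length at least $B$ contains a member of $\ff$. We write $B(\ff,\ee)$ for the least such $B$, and $\rrr$ for the set of these families.
\end{defn}

By Theorem \ref{Szemeredi}, the family $\AP_k$ of arithmetic progressions of length $k$ in $\nn_+$ belongs to $\rrr$, and $B(\AP_k,\ee)=\Sz(k,\ee)$. Let $\rrr^{<\omega}$ denote the set of finite sequences in $\rrr$.

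\begin{thm}\label{main}
For every $0<\delta\leq1$ there is a map $V_\delta:\rrr^{<\omega}\to\nn$ such that the following holds. Let $(\ff_q)_{q\in\nn}$ be a sequence in $\rrr$, let $(n_q)_{q\in\nn}$ be positive integers and let $L\subseteq\nn_+$ be van der Waerden. Suppose that
\begin{enumerate}
\item[(a)] $n_q\geq V_\delta(\ff_0,\dots,\ff_q)$ for every $q\in\nn$, and
\item[(b)] for every $\ell\in L$ we are given $D_\ell\subseteq\prod_{q=0}^{\ell-1}[n_q]$ of density at least $\delta$.
\end{enumerate}
Then there are a van der Waerden set $L'\subseteq L$ and sets $I_0,I_1,\dots$ such that
\begin{enumerate}
\item[(i)] $I_q\in\ff_q$ and $I_q\subseteq[n_q]$ for every $q\in\nn$, and
\item[(ii)] $\prod_{q=0}^{\ell-1}I_q\subseteq D_\ell$ for every $\ell\in L'$.
\end{enumerate}
\end{thm}

This implies \cite[Theorem 6]{Ty}, where $V_\delta$ is also allowed to depend on $n_0,\dots,n_{q-1}$.

The proof in \cite{Ty} works with blocks of coordinates, one block for each progression placed in $L'$. It finds the progression by a density increment, separates the block from the later coordinates by a pigeonhole argument over all subsets of the block, and then treats the block by a finite product theorem. The map $V_\delta$ has to allow for every position at which a block might start.

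We use no blocks. The point is that a progression $P$ need not be realized at the time it is chosen. It is enough to intersect all the sets under consideration with those indexed by $P$. If the sets remain nonempty, then (ii) will hold on $P$ automatically. So at stage $q$ we choose one progression and the single set $I_q$, however far out the progression lies, and the density lost is known in advance. This removes the separation step and the finite product theorem, and a maximality argument replaces the density increment.

The second theorem of \cite{Ty} concerns trees. Fix $b\in\nn_+$ and let $T=[b]^{<\omega}$ be the tree of finite sequences in $[b]$, ordered by extension. Every infinite homogeneous tree is of this form. Let $|t|$ be the length of $t$ and $T(n)=[b]^n$. A set $S\subseteq T$ is a \emph{strong subtree} with \emph{level set} $Q=\{q_0<q_1<\cdots\}$, finite or infinite, if $S=\bigcup_iS(i)$ with $S(i)\subseteq T(q_i)$, where $S(0)$ is a singleton and $S(i+1)$ consists of exactly one extension of each immediate successor in $T$ of each node of $S(i)$. We count $\emptyset$ as a strong subtree with empty level set.

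\begin{thm}[{\cite[Theorem 4]{Ty}}]\label{tree}
Let $A\subseteq T$ and $\delta>0$. Suppose that $A\cap T(n)$ has density at least $\delta$ in $T(n)$ for all $n$ in a van der Waerden set $L$. Then $A$ contains a strong subtree whose level set is a van der Waerden subset of $L$.
\end{thm}

The finite counterpart of Theorem \ref{tree} is due to H. Furstenberg and B. Weiss \cite{FW}, and J. Pach, J. Solymosi and G. Tardos \cite{PST} gave it a short combinatorial proof. See \cite{BF,FS} for later work on products of trees. We know of no earlier proofs of Tyros's two theorems other than his own.

Theorem \ref{main} is proved in Sections \ref{sec_events} and \ref{sec_main}, and Theorem \ref{tree} in Sections \ref{sec_finite} and \ref{sec_tree}. The two proofs share only Theorem \ref{Szemeredi} and Fact \ref{vdW}. In Section \ref{sec_bounds} we check that the simplification does not worsen the bounds of \cite{Ty}.

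\section{Intersections of measurable events along progressions}\label{sec_events}

We begin with a standard consequence of Theorem \ref{Szemeredi}.

\begin{fact}\label{vdW}
If a van der Waerden set is the union of finitely many sets, then one of them is van der Waerden.
\end{fact}
\begin{proof}
Suppose there are $r$ sets. A progression of length $\Sz(k,1/r)$ in the union contains a progression of length $k$ lying in one of them, and the same set serves for infinitely many $k$.
\end{proof}

For $\ff\in\rrr$, $k\in\nn_+$ and $0<\ee\leq1$ we put
\begin{equation}\label{constants}
\theta(\ff,\ee)=\ee\cdot4^{-B(\ff,\ee/2)}\qquad\text{and}\qquad
\eta(k,\ee)=\frac{\ee}{2}\cdot\theta(\AP_k,\ee/2).
\end{equation}
In this section all events belong to a probability space with measure $\mu$, and $E_F$ stands for $\bigcap_{i\in F}E_i$. The first lemma is a familiar averaging argument; compare \cite[Lemmas 18 and 19]{Ty}.

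\begin{lem}\label{averaging}
Let $n\geq B(\ff,\ee/2)$ and let $E_1,\dots,E_n$ be events of average measure at least $\ee$. Then $\mu(E_F)\geq\theta(\ff,\ee)$ for some $F\in\ff$ with $F\subseteq[n]$.
\end{lem}
\begin{proof}
Let $B=B(\ff,\ee/2)$ and split $[n]$ into intervals of lengths between $B$ and $2B-1$. On one of them, say $J$, the average of $\mu(E_i)$ is at least $\ee$. The random set $\{i\in J:x\in E_i\}$ has expected density at least $\ee$ in $J$. Hence with probability at least $\ee/2$ its density is at least $\ee/2$, in which case it contains a member of $\ff$. Since $J$ has at most $2^{2B-1}$ subsets, one such member $F$ occurs with probability at least $\ee\cdot4^{-B}$.
\end{proof}

The second lemma is a variant of \cite[Lemma 21]{Ty}. There, too, intersections along progressions are removed from the space one after another. Taking a maximal family makes it unnecessary to follow the conditional densities.

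\begin{lem}\label{correlation}
Let $L$ be van der Waerden, let $(E_\ell)_{\ell\in L}$ be events of measure at least $\ee$ and let $k\in\nn_+$. Then there are an arithmetic progression $P\subseteq L$ of length $k$ and a van der Waerden set $M\subseteq L$ such that
\[
\mu(E_P\cap E_\ell)\geq\eta(k,\ee)\qquad\text{for every }\ell\in M.
\]
\end{lem}
\begin{proof}
Let $\theta=\theta(\AP_k,\ee/2)$. Take a maximal family $C_1,\dots,C_m$ of pairwise disjoint events, each of measure at least $\theta$ and each contained in $E_P$ for some progression $P\subseteq L$ of length $k$. Such a family exists, since disjointness forces $m\leq1/\theta$. Let $C$ be its union.

The set $K=\{\ell\in L:\mu(E_\ell\setminus C)\geq\ee/2\}$ contains no progression of length $\Sz(k,\ee/4)$. Otherwise Lemma \ref{averaging}, applied to the events $E_\ell\setminus C$ along that progression, would give a progression $P\subseteq L$ of length $k$ with $\mu(E_P\setminus C)\geq\theta$, contrary to maximality.

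Every $\ell\in L\setminus K$ satisfies $\mu(C\cap E_\ell)>\ee/2$, and hence $\mu(C_j\cap E_\ell)\geq\ee\theta/2=\eta(k,\ee)$ for some $j$. As $K$ is not van der Waerden, Fact \ref{vdW} gives one $j$ that works for all $\ell$ in a van der Waerden set $M$. Choose $P$ with $C_j\subseteq E_P$.
\end{proof}

\section{The map $V_\delta$ and the proof of Theorem \ref{main}}\label{sec_main}

Given $\delta$ and $\ff_0,\ff_1,\dots$ in $\rrr$, define
\begin{equation}\label{recursion}
\ee_0=\delta,\qquad \eta_q=\eta(q+1,\ee_q),\qquad \ee_{q+1}=\theta(\ff_q,\eta_q).
\end{equation}
These numbers lie in $(0,1]$, and $\eta_q$ depends only on $\delta$, $q$ and $\ff_0,\dots,\ff_{q-1}$. We set
\[
V_\delta(\ff_0,\dots,\ff_q)=B(\ff_q,\eta_q/2).
\]
The value of $V_\delta$ at the empty sequence plays no role.

\begin{proof}[Proof of Theorem \ref{main}]
Give $\Omega_q=\prod_{i\geq q}[n_i]$ the product of the uniform probability measures, so that $\Omega_q=[n_q]\times\Omega_{q+1}$. For $\ell\in L$ let $A_\ell=D_\ell\times\Omega_\ell\subseteq\Omega_0$.

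At the start of stage $q$ we have sets $I_0,\dots,I_{q-1}$ satisfying (i), progressions $P_0,\dots,P_{q-1}\subseteq L$, a van der Waerden set $L_q\subseteq L$ and, for each $\ell\in L_q$, an event $E^q_\ell\subseteq\Omega_q$ of measure at least $\ee_q$ such that
\begin{equation}\label{invariant}
I_0\times\dots\times I_{q-1}\times E^q_\ell\subseteq A_p\qquad
\text{for every }p\in\{\ell\}\cup P_0\cup\dots\cup P_{q-1}.
\end{equation}
For $q=0$ we take $L_0=L$ and $E^0_\ell=A_\ell$. Stage $q$ has two steps.

\smallskip
\noindent\emph{Choosing $P_q$.} Lemma \ref{correlation} gives a progression $P_q\subseteq L_q$ of length $q+1$ and a van der Waerden set $M\subseteq L_q$ such that
\[
G_\ell=E^q_\ell\cap\bigcap_{p\in P_q}E^q_p
\]
has measure at least $\eta_q$ for every $\ell\in M$.

\smallskip
\noindent\emph{Choosing $I_q$.} For $\ell\in M$, the sections $\{y\in\Omega_{q+1}:(i,y)\in G_\ell\}$, $i\in[n_q]$, have average measure at least $\eta_q$. By (a) and Lemma \ref{averaging} there is $F_\ell\in\ff_q$ with $F_\ell\subseteq[n_q]$ such that
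\[
E^{q+1}_\ell=\{y\in\Omega_{q+1}:F_\ell\times\{y\}\subseteq G_\ell\}
\]
has measure at least $\ee_{q+1}$. Since $[n_q]$ has finitely many subsets, Fact \ref{vdW} gives a van der Waerden set $L_{q+1}\subseteq M$ on which $F_\ell$ takes a constant value $I_q$.

\smallskip
For $\ell\in L_{q+1}$ the set $I_q\times E^{q+1}_\ell$ lies in $E^q_\ell$ and in every $E^q_p$ with $p\in P_q$. So \eqref{invariant} holds for $q+1$, and the construction continues.

The set $L'=\bigcup_jP_j\subseteq L$ is van der Waerden. Let $p\in P_j$, and take any $q>\max\{j,p\}$ and any $\ell\in L_q$. All factors on the left of \eqref{invariant} are nonempty. Projecting \eqref{invariant} to the first $p$ coordinates therefore gives $I_0\times\dots\times I_{p-1}\subseteq D_p$, which is (ii).
\end{proof}

\begin{rem}
Replace ``van der Waerden'' by ``infinite'' and progressions of length $k$ by sets of size $k$ throughout. The same argument then proves \cite[Theorem 1]{TT}, using neither ordinals nor Theorem \ref{Szemeredi}.
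\end{rem}

\section{Finite strong subtrees with a common level set}\label{sec_finite}

Theorem \ref{tree} is trivial for $b=1$, so let $b\geq2$ and put $\beta=b/(b-1)$. For $A\subseteq T$, $t\in T$ and $n\geq|t|$, let $d_n(A|t)$ be the proportion of the extensions of $t$ in $T(n)$ that belong to $A$. For $n<|t|$ let $d_n(A|t)=0$. A set is \emph{above} $t$ if all its nodes extend $t$; a node counts as an extension of itself.

Note that if a strong subtree has level set $Q$, then it contains a strong subtree with any prescribed level set $Q'\subseteq Q$. Indeed, each immediate successor in $T$ of one of its nodes has an extension in the subtree at every later level of $Q$.

The next lemma and its proof are due to Pach, Solymosi and Tardos \cite[Lemmas 3 and 3$'$]{PST}. We include the argument because they write it out only for $b=2$.

\begin{lem}\label{counting}
Let $H\subseteq T$ be finite. For $t\in T$ let $\Sigma(t)$ be the family of level sets of the strong subtrees above $t$ that are contained in $H$, and let $w(t)=\sum_nd_n(H|t)$. Then $|\Sigma(t)|\geq\beta^{w(t)}$.
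\end{lem}
\begin{proof}
If no node of $H$ extends $t$, both sides equal $1$. We use downward induction on $|t|$. Let $t_1,\dots,t_b$ be the immediate successors of $t$, let $\Sigma_i=\Sigma(t_i)$ and let $a=\frac1b\sum_i|\Sigma_i|$. Since $w(t)=\mathbf 1_H(t)+\frac1b\sum_iw(t_i)$, the inductive hypothesis and convexity give $a\geq\beta^{w(t)-\mathbf 1_H(t)}$. As $\Sigma(t)\supseteq\bigcup_i\Sigma_i$, this settles the case $t\notin H$. If $t\in H$, then $\Sigma(t)$ also contains $\{|t|\}\cup Q$ for each $Q\in\bigcap_i\Sigma_i$. Hence
\[
(b-1)|\Sigma(t)|\geq(b-1)\Big|\bigcup_i\Sigma_i\Big|+\Big|\bigcap_i\Sigma_i\Big|\geq\sum_i|\Sigma_i|=ba,
\]
and so $|\Sigma(t)|\geq\beta a\geq\beta^{w(t)}$.
\end{proof}

\begin{cor}\label{common}
Let $A\subseteq T$, $t_1,\dots,t_m\in T$ and $\ee>0$. Suppose that $d_n(A|t_j)\geq\ee$ for all $j$ and all $n$ in a van der Waerden set $M$. Then for every $k$ there is a progression $P\subseteq M$ of length $k$ such that, for each $j$, the set $A$ contains a strong subtree above $t_j$ with level set $P$.
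\end{cor}
\begin{proof}
Let $h$ be the binary entropy function, and choose $0<c<1/2$ with $2^{h(c)}<\beta^{\ee}$. A set of size $N\geq1$ has at most $2^{h(c)N}<\beta^{\ee N}$ subsets of size less than $cN$.

Take a progression $Q_0\subseteq M$ of length $\Sz(k,c^m)$. For $j=1,\dots,m$, apply Lemma \ref{counting} to $t_j$ and $H=\{s\in A:|s|\in Q_{j-1}\}$. Since $w(t_j)\geq\ee|Q_{j-1}|$, some $Q_j\subseteq Q_{j-1}$ with $|Q_j|\geq c|Q_{j-1}|$ is the level set of a strong subtree above $t_j$ contained in $A$. By Theorem \ref{Szemeredi}, $Q_m$ contains a progression $P$ of length $k$. Pass to strong subtrees with level set $P$.
\end{proof}

\section{Proof of Theorem \ref{tree}}\label{sec_tree}

As in \cite{Ty}, we repeatedly attach finite strong subtrees at the top of the tree already built. There, a new search for nodes of almost maximal density is made at each stage. Here we discard the unusable nodes once, at the start.

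\smallskip
\noindent\emph{Step 1: limit densities.} We use the diagonal argument behind M. Kojman's van der Waerden spaces \cite{Ko}. Enumerate $T$ as $t_1,t_2,\dots$. By Fact \ref{vdW} there are van der Waerden sets $L\supseteq L_1\supseteq L_2\supseteq\cdots$ such that, for each $i\leq j$, the numbers $d_n(A|t_i)$ with $n\in L_j$ lie in an interval of length $1/j$. Choose a progression of length $j$ in each $L_j$, and let $M$ be the union of these progressions. Then $M$ is van der Waerden and every $M\setminus L_j$ is finite. So
\[
f(t)=\lim_{n\in M}d_n(A|t)
\]
exists for every $t\in T$, and $f(\varnothing)\geq\delta$.

\smallskip
\noindent\emph{Step 2: discarding $Z=\{t:f(t)=0\}$.} The value $f(t)$ is the average of $f$ over the immediate successors of $t$, so every extension of a node of $Z$ is in $Z$. Thus $d_n(Z|t)$ is nondecreasing in $n$, and it converges. Let $|t|\leq m\leq n$. Sorting the nodes of length $n$ according to whether their initial segment of length $m$ is in $Z$, we get
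\[
d_n(A\cap Z|t)\leq\sum_{s\in Z\cap T(m)}d_n(A|s)+\big(d_n(Z|t)-d_m(Z|t)\big).
\]
Let $n\to\infty$ in $M$, so that the finite sum tends to $0$, and then let $m\to\infty$. It follows that $\lim_{n\in M}d_n(A\cap Z|t)=0$, that is,
\begin{equation}\label{alive}
\lim_{n\in M}d_n(A\setminus Z|t)=f(t)\qquad\text{for every }t\in T.
\end{equation}

\smallskip
\noindent\emph{Step 3: the construction.} We build finite strong subtrees $W_1,W_2,\dots$ disjoint from $Z$, starting with $W_1=\{\varnothing\}$. Suppose that $W_{k-1}$ has been built. Its top nodes are finitely many and $f$ is positive on them. By \eqref{alive}, Corollary \ref{common} applies to these nodes, the set $A\setminus Z$ and a final segment of $M$. It gives a progression $P_k\subseteq M$ of length $k$ and, above each top node, a strong subtree contained in $A\setminus Z$ with level set $P_k$. Replacing each top node by the corresponding subtree produces a strong subtree $W_k$.

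Let $W_k^-$ be $W_k$ without its top level. Each $W_k^-$ is contained in $A$ and consists of the lowest levels of $W_{k+1}^-$. Hence $\bigcup_kW_k^-$ is a strong subtree contained in $A$. Its level set is $\bigcup_{k\geq2}(P_k\setminus\{\max P_k\})$, a van der Waerden subset of $L$. \qed

\begin{rem}
If the averages $\frac1N\sum_{n<N}d_n(A|\varnothing)$ have positive upper limit, then for some $\delta>0$ the set $\{n:d_n(A|\varnothing)\geq\delta\}$ has positive upper density, so it is van der Waerden. Thus \cite[Theorem 3]{Ty} follows as well.
\end{rem}

\section{Growth of the map $V_\delta$}\label{sec_bounds}

Let $\exp_j$ be the $j$-th iterate of $x\mapsto2^x$. Suppose that $\ff_q$ is the family of all $m_q$-element subsets of $\nn_+$, where $m_q\geq2$. For this case the last section of \cite{Ty} gives admissible values of $n_q$ that are at most
\[
\exp_{1+6q}\Big(5(2/\delta^2+1)\log_2(2/\delta)\,m_0+\sum_{p=1}^qm_p\Big).
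\]
Our map satisfies a slightly better estimate. We use a theorem of W. T. Gowers \cite[Theorem 18.2]{G}: if $0<\ee\leq1/2$ and $c=\exp_2(k+9)$, then $\Sz(k,\ee)\leq\lceil\exp_2(\ee^{-c})\rceil$.

\begin{prop}
For these families, $V_\delta(\ff_0,\dots,\ff_q)\leq\exp_{1+5q}(u_q)$ for every $q\in\nn$, where $u_q=10m_0/\delta^2+\sum_{p=1}^qm_p$.
\end{prop}
\begin{proof}
Let $y_q=\lceil2m_q/\eta_q\rceil$ and $Y_q=\exp_{1+5q}(u_q)$. Since $V_\delta(\ff_0,\dots,\ff_q)\leq y_q$, it suffices to prove $y_q\leq Y_q$, which we do by induction. As $\eta_0=\delta^2/16$, we have $y_0=\lceil32m_0/\delta^2\rceil\leq Y_0$.

Assume that $y_q\leq Y_q$, and let $c=\exp_2(q+11)$. By \eqref{constants} and \eqref{recursion} we have $4/\ee_{q+1}\leq y_q4^{y_q}\leq2^{3y_q}$. So $N=\Sz(q+2,\ee_{q+1}/4)$ is at most $\exp_3(3cy_q)$. Since $\eta_{q+1}=\ee_{q+1}^2\,4^{-1-N}$, we obtain
\[
y_{q+1}\leq m_{q+1}2^{6y_q+2N}\leq m_{q+1}\exp_4(4cy_q).
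\]
Now $Y_q\geq2^{q+20}$, so $c$ and $4Y_q$ are both at most $2^{Y_q/2}$. Therefore $y_{q+1}\leq m_{q+1}\exp_5(Y_q)=m_{q+1}\exp_{6+5q}(u_q)$. This is at most $Y_{q+1}$, because $\exp_j(u+1)\geq2\exp_j(u)$ for all $j\geq1$ and $u\geq0$.
\end{proof}

\end{document}
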